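\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Borel summation of the path integral for the nonlinear Langevin equation with colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generating functional of the Langevin equation with nonlinear forces and an arbitrary Gaussian noise. Its diagrammatic expansion diverges in general. We prove that the expansion is Borel summable to the exact generating functional for a class of forces analytic in a strip. On a finite time interval this holds for every noise strength and every integrable memory kernel, with no convexity or smallness condition. For contracting systems it holds uniformly in time and in the stationary state, including equations with power law memory. No Markovian embedding and no decay of the noise correlations are needed. The proof rests on a contour deformation for Gaussian integrals with complex variance, whose cost is bounded independently of the dimension by the functional Santal\'o inequality.
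\end{abstract}

\maketitle

\section{Introduction}

A particle of mass $m$ subject to friction, a potential and a random force $\eta$ obeys the generalized Langevin equation
\begin{equation}
\dot x=v,\qquad \dot v=-S'(v)-\frac{V'(x)}{m}-\int_{t_i}^{t}ds\,\Gamma(t-s)v(s)+\frac{\eta}{m},\label{gle}
\end{equation}
with real initial values $x_0,v_0$ at time $t_i$. Here $S'$ is the instantaneous friction and $\Gamma$ is a real memory kernel. The noise is Gaussian with zero mean, and its covariance is proportional to a strength $B$. For a white noise $\langle\eta(t)\eta(t')\rangle=2B\delta(t-t')$, while for a colored noise the delta function is replaced by some other covariance. Since $\eta$ need not be a function, we fix any $\gamma>0$ and work with the filtered noise
\begin{equation}
z(t)=\frac1m\int^t ds\,e^{-\gamma(t-s)}\eta(s)=\sqrt B\,y(t),\qquad \eta=m(\dot z+\gamma z).\label{filter}
\end{equation}
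We assume only that $y$ is a centered Gaussian process with continuous paths. In the long time results we also take it to be stationary. This allows white noise, Ornstein-Uhlenbeck noise, fractional noise of any Hurst index and band limited noise.

All correlations follow from the generating functional
\begin{equation}
U^J(B)=\Big\langle \exp\Big[i\int dt\,(\widetilde Jx+Jv)\Big]\Big\rangle .\label{U}
\end{equation}
The sources $\widetilde J,J$ are finite complex measures of compact support, so that delta functions are allowed. Martin, Siggia and Rose \cite{msr}, followed by \cite{janssen,dedominicis}, turned (\ref{U}) into a field theory by introducing additional fields. Das, Panda and Santos \cite{dps} obtained the path integral from a constrained Hamiltonian system in which these fields are the conjugate momenta. Integrating over them imposes the equation of motion and returns (\ref{U}), which we take as the definition of the path integral. In \cite{dps} the functional was evaluated for the free particle and the harmonic oscillator, and the Fokker-Planck equation was derived for a white noise. The evaluation stops at linear forces because the equation of motion has to be solved in closed form.

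For nonlinear forces the path integral provides a perturbation series,
\begin{equation}
U^J(B)\sim\sum_{n\ge0}U_nB^n .\label{series}
\end{equation}
One iterates (\ref{gle}) around the noiseless trajectory, which gives tree diagrams with $2n$ noise legs, and joins the legs in pairs by Wick's theorem \cite{wyld,msr}. Instanton calculations indicate that such series diverge factorially \cite{honkonen}. It is then not clear that the diagrams determine $U^J$, since they are blind to terms like $e^{-1/B}$.

Borel summability settles this question. Let $D_R$ be the disc $\re(1/B)>1/R$. It contains the interval $(0,R)$, and $|B|<R$ in it. We call a function $U$ \emph{Borel summable in $D_R$} if it is holomorphic there and, for some constants $A$ and $C$,
\begin{equation}
\Big|U(B)-\sum_{n<N}U_nB^n\Big|\le A\,C^NN!\,|B|^N\qquad(B\in D_R,\ N\ge0).\label{gevrey}
\end{equation}
By the Nevanlinna-Sokal theorem \cite{sokal}, the series $\widehat U(\beta)=\sum_nU_n\beta^n/n!$ then converges for $|\beta|<1/C$, continues analytically along the positive axis, and
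\begin{equation}
U(B)=\frac1B\int_0^\infty d\beta\,e^{-\beta/B}\,\widehat U(\beta)\qquad(B\in D_R),\label{borel}
\end{equation}
the integral being absolutely convergent.

Let us recall what is known. Small noise expansions have been proved to be asymptotic for diffusions \cite{watanabe,benarous} and for equations driven by fractional Brownian motion \cite{inahama}, but this does not give (\ref{borel}). Borel summability has been proved for the small time expansion of heat kernels \cite{harge} and of some diffusions driven by white noise \cite{albeverio}. For the heat equation on the line, that is, for a one dimensional Gaussian average, Lutz, Miyake and Sch\"afke \cite{lms} characterized it by analyticity and growth of the data in a strip. In infinite dimensions, Rezende \cite{rezende} proved it for oscillatory integrals built from Fourier transforms of measures. The last two works are the closest to ours. The first is finite dimensional, and the solution of (\ref{gle}) is not given in the form required by the second. We know of no summability result for a nonlinear Langevin equation with a general colored noise. In that case there is in general no closed Fokker-Planck equation \cite{hj} whose generator could be continued to complex $B$.

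In this paper we prove (\ref{gevrey}) without using a generator. In section II we show that the Gaussian average of any functional holomorphic in a tube, with at most exponential growth, is Borel summable with explicit constants (Theorem \ref{t1}). In section III we apply this to (\ref{gle}). We first treat finite times, where (\ref{borel}) holds for all $B>0$ (Theorem \ref{t2}). We then treat arbitrarily long times and the stationary state of contracting systems, without memory (Theorem \ref{t3}) and with memory (Theorem \ref{t4}). Section IV discusses the probability distribution and some examples, and section V lists what remains open.

\section{Gaussian averages for a complex noise strength}

Let $I$ be a finite union of compact intervals and let $\|\cdot\|$ be the maximum norm on $I$. Let $y$ be a centered Gaussian process with continuous paths on $I$, and put $\sigma^2=\max_t\langle y(t)^2\rangle$. The \emph{tube} of width $\delta$ is the set of continuous complex paths $z$ with $\|\im z\|<\delta$. We consider a functional $F$ which is holomorphic on this tube and satisfies, with $b\ge0$,
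\begin{equation}
|F(z)|\le Me^{b\|\re z\|}.\label{growth}
\end{equation}
Let $F_n$ be the term of degree $n$ in its Taylor series at $z=0$. For real $z$, Cauchy's inequality applied to $\mu\mapsto F(\mu z)$ in the disc $|\mu|<\delta/\|z\|$ gives
\begin{equation}
|F_n(z)|\le Me^{b\delta}\,(\|z\|/\delta)^n.\label{cauchy}
\end{equation}
We wish to continue $Z(B)=\langle F(\sqrt B\,y)\rangle$ to complex $B$ and to compare it with the series whose coefficients are $Z_n=\langle F_{2n}(y)\rangle$.

We use the following standard facts \cite{bogachev}. Every ball about the origin has positive probability. By Fernique's theorem $\langle e^{\epsilon\|y\|^2}\rangle<\infty$ for some $\epsilon>0$, so that
\begin{equation}
\langle\|y\|^{2N}\rangle\le\langle e^{\epsilon\|y\|^2}\rangle\,\epsilon^{-N}N!.\label{fernique}
\end{equation}
The process has an almost surely uniformly convergent expansion $y=\sum_j\xi_je_j$, with independent standard normal $\xi_j$ and linearly independent continuous functions $e_j$. For the partial sums $y_d$, the inequalities of Anderson and Jensen give
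\begin{equation}
\Prob(\|y_d\|\le a)\ge\Prob(\|y\|\le a),\qquad\langle\phi(\|y_d\|)\rangle\le\langle\phi(\|y\|)\rangle\label{anderson}
\end{equation}
for every $a>0$ and every increasing convex $\phi$.

Let us first replace $y$ by $y_d$. We identify $\zeta\in\mathbb C^d$ with the path $\sum_{j\le d}\zeta_je_j$ and write $|\zeta|$ for its Euclidean length. Since $\sum_je_j(t)^2\le\sigma^2$, we have $\|\zeta\|\le\sigma|\zeta|$. The average becomes
\begin{equation}
Z^{(d)}(B)=(2\pi B)^{-d/2}\int_{\mathbb R^d}d\xi\,F(\xi)\,e^{-\xi\cdot\xi/2B},\label{Zd}
\end{equation}
which is holomorphic for $\re B>0$. We write
\[
B=\tau e^{i\theta}\in D_R,\qquad c=\cos(\theta/2)\ge1/\sqrt2 .
\]
The two obvious ways of estimating (\ref{Zd}) both fail. On the real contour the modulus of the Gaussian weight has total mass $(\cos\theta)^{-d/2}$, which diverges with $d$. The familiar rotation $\xi\to e^{i\theta/2}\xi$ (see, for example, \cite{doss}) makes the weight positive, but it leaves the tube. We therefore rotate only a bounded part of $\xi$.

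Choose $r>0$ with $r|\sin(\theta/2)|<\delta$, and let $K=\{\xi\in\mathbb R^d:\|\xi\|\le r\}$. This is a symmetric convex body. Let $p=p(\xi)$ be the point of $K$ nearest to $\xi$ in the Euclidean distance, and put $s=\xi-p$. Then
\begin{equation}
(\xi'-p)\cdot s\le0\qquad\text{for all }\xi'\in K.\label{normal}
\end{equation}
The map $p$ is $1$-Lipschitz and is the gradient of the convex function $(|\xi|^2-|s|^2)/2$. Hence its derivative $Dp$ exists almost everywhere and is symmetric, with eigenvalues $\mu_j\in[0,1]$. Our contour is
\begin{equation}
\zeta(\xi)=e^{i\theta/2}p+s=\xi+(e^{i\theta/2}-1)\,p(\xi).\label{contour}
\end{equation}

The straight homotopy from $\xi$ to $\zeta(\xi)$ stays in the region $\|\im\zeta\|\le r|\sin(\theta/2)|$. There the integrand of (\ref{Zd}) is holomorphic and decays like a Gaussian. If $p$ is replaced by a mollification, which still takes values in $K$, Stokes' theorem shows that the integral is unchanged by the deformation. When the mollification is removed, the maps converge uniformly and their derivatives converge boundedly almost everywhere. Dominated convergence then gives
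\begin{equation}
Z^{(d)}(B)=(2\pi B)^{-d/2}\int_{\mathbb R^d}d\xi\,F(\zeta)\,e^{-\zeta\cdot\zeta/2B}\prod_{j=1}^d\big(1-\mu_j+\mu_je^{i\theta/2}\big).\label{deformed}
\end{equation}

Each factor in the Jacobian is a convex combination of two numbers of modulus one, so the Jacobian has modulus at most one. Furthermore,
\[
\re\frac{\zeta\cdot\zeta}{B}=\frac{|p|^2+2c\,p\cdot s}{\tau}+|s|^2\re\frac1B,\qquad\|\re\zeta\|\le r+\sigma|s|.
\]
Since $b\sigma|s|-|s|^2/2R\le b^2\sigma^2R/2$, the integrand of (\ref{deformed}), including its prefactor, is bounded in modulus by
\begin{equation}
Me^{br+b^2\sigma^2R/2}\,W(\xi),\qquad W(\xi)=(2\pi\tau)^{-d/2}\exp\Big[-\frac{|p|^2+2c\,p\cdot s}{2\tau}\Big].\label{W}
\end{equation}

To bound the integral of $W$ we use the functional Santal\'o inequality of Ball and of Artstein-Avidan, Klartag and Milman \cite{ball,akm}, in the form given in \cite{lehec}. It states that if $f_1,f_2\ge0$ are Borel functions on $\mathbb R^d$, $f_1$ has its barycenter at the origin, and $f_1(\xi')f_2(\xi)\le e^{-\xi\cdot\xi'}$ for all $\xi,\xi'$, then $\int f_1\int f_2\le(2\pi)^d$. For $\xi'\in cK$, equation (\ref{normal}) gives $\xi'\cdot s\le c\,p\cdot s$, and therefore
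\[
\xi'\cdot\xi-\tfrac12|\xi'|^2=\big(\xi'\cdot p-\tfrac12|\xi'|^2\big)+\xi'\cdot s\le\tfrac12|p|^2+c\,p\cdot s.
\]
Thus the functions $f_1(\xi')=e^{-|\xi'|^2/2\tau}\,\mathbf 1_{cK}(\xi')$ and $f_2=(2\pi\tau)^{d/2}W$ satisfy $f_1(\xi')f_2(\xi)\le e^{-\xi\cdot\xi'/\tau}$. Rescaling both variables by $\sqrt\tau$, we find $\int f_1\int f_2\le(2\pi\tau)^d$. On the other hand, $\int f_1=(2\pi\tau)^{d/2}\Prob(\sqrt\tau\|y_d\|\le cr)$. With (\ref{anderson}) we obtain
\begin{equation}
\int_{\mathbb R^d}d\xi\,W\le\frac1q,\qquad q=\Prob\big(2\tau\|y\|^2\le r^2\big).\label{santalo}
\end{equation}
The dimension has dropped out, and
\begin{equation}
|Z^{(d)}(B)|\le\frac{Me^{br+b^2\sigma^2R/2}}{q}.\label{boundd}
\end{equation}

Let us next estimate the remainder, taking $r=\delta/2$. On $K$ the function $W$ is the Gaussian density of variance $\tau$, so $\int_KW\ge q$. By (\ref{santalo}) and Markov's inequality,
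\begin{equation}
\int_{\mathbb R^d\setminus K}d\xi\,W\le\frac1q-q\le\frac{2(1-q)}q\le\frac2q\Big(\frac{8\tau}{\delta^2}\Big)^N\langle\|y\|^{2N}\rangle.\label{outer}
\end{equation}
In the interior of $K$ the Jacobian equals $e^{id\theta/2}$ and cancels the phase of $B^{-d/2}$. The contribution of $K$ to (\ref{deformed}) is therefore $\langle F(\sqrt B\,y_d)\,\mathbf 1_K(\sqrt\tau\,y_d)\rangle$. For every real $\xi$ we have
\begin{equation}
\Big|F(e^{i\theta/2}\xi)\,\mathbf 1_K(\xi)-\sum_{n<2N}F_n(e^{i\theta/2}\xi)\Big|\le2Me^{b\delta}\Big(\frac{2\|\xi\|}\delta\Big)^{2N}.\label{inner}
\end{equation}
For $\xi\in K$ this follows by summing (\ref{cauchy}) over $n\ge2N$. For $\xi\notin K$ it follows by summing (\ref{cauchy}) over $n<2N$, since then $(\|\xi\|/\delta)^n\le2^{-n}(2\|\xi\|/\delta)^{2N}$. We now put $\xi=\sqrt\tau\,y_d$ and average. The odd terms vanish and the even terms give $\langle F_{2n}(y_d)\rangle B^n$. Adding the bound (\ref{outer}) multiplied by the constant in (\ref{W}), and using (\ref{anderson}), we arrive at the estimate (\ref{remainder}) below for $Z^{(d)}$.

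Finally, we let $d\to\infty$. By (\ref{growth}), (\ref{cauchy}) and (\ref{anderson}), the variables $F(\sqrt B\,y_d)$ with $B>0$ and $F_{2n}(y_d)$ are uniformly integrable. Hence $Z^{(d)}(B)\to Z(B)$ for $B>0$, and $\langle F_{2n}(y_d)\rangle\to Z_n$. By (\ref{boundd}) with $r=\delta$, the functions $Z^{(d)}$ are locally uniformly bounded in $\re B>0$. Vitali's theorem shows that they converge there to a holomorphic function, which inherits both estimates. We have proved the following.

\begin{theorem}\label{t1}
Let $F$ be holomorphic on the tube of width $\delta$ and satisfy (\ref{growth}). Then $Z$ extends holomorphically to $\re B>0$. For every $R>0$ and $B=\tau e^{i\theta}\in D_R$,
\begin{equation}
|Z(B)|\le\frac{Me^{br+b^2\sigma^2R/2}}{\Prob(2\tau\|y\|^2\le r^2)}\qquad\text{whenever }r>0,\ r|\sin(\theta/2)|<\delta,\label{bound}
\end{equation}
and for every $N\ge0$,
\begin{equation}
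\Big|Z(B)-\sum_{n<N}Z_nB^n\Big|\le\frac{4Me^{b\delta+b^2\sigma^2R/2}}{\Prob(8\tau\|y\|^2\le\delta^2)}\Big(\frac{8\tau}{\delta^2}\Big)^N\langle\|y\|^{2N}\rangle.\label{remainder}
\end{equation}
In particular, by (\ref{fernique}) and $\tau<R$, the function $Z$ is Borel summable in every disc $D_R$.
\end{theorem}

\section{Generating functional and correlations}

To apply Theorem \ref{t1} we have to solve the Langevin equation for complex noise paths. With $u=v-z$, equations (\ref{gle}) and (\ref{filter}) become
\begin{equation}
\dot x=u+z,\qquad\dot u=-S'(u+z)-\frac{V'(x)}m-\Gamma*(u+z)+\gamma z,\label{ueq}
\end{equation}
with $x(t_i)=x_0$ and $u(t_i)=v_0-z(t_i)$. Here $*$ is the convolution appearing in (\ref{gle}). These equations make sense for any continuous $z$. Throughout, $S'$ and $V'$ are real on the real axis and holomorphic in a strip $|\im w|<\rho$.

Consider two solutions for which $x$ and $v$ stay in the strip, driven by paths that differ by $h$. Their difference satisfies
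\begin{equation}
\Delta\dot x=\Delta u+h,\qquad\Delta\dot u=-a\,(\Delta u+h)-k\,\Delta x-\Gamma*(\Delta u+h)+\gamma h.\label{diff}
\end{equation}
Here $a(t)$ and $k(t)$ are the averages of $S''$ and $V''/m$ over the segments joining the two velocities and the two positions.

\subsection{Correlations at finite times}

Let the sources be supported in $[t_i,t_f]$ and let $\Gamma$ be integrable on $[0,t_f-t_i]$. We assume that, for some $L\ge1$,
\begin{equation}
|V''|/m\le L,\qquad|S''|\le L\,(L+\re S'')\qquad\text{in the strip}.\label{hyp}
\end{equation}
The second condition holds if $S''$ is bounded in the strip. It also holds for every polynomial $S$ of even degree at least two with positive leading coefficient, because then $\re S''/|S''|\to1$ at both ends of the strip. Neither $S$ nor $V$ has to be convex.

The inequalities (\ref{hyp}) define convex sets, so they also hold for the averages $k$ and $a$. Although $a$ may be unbounded, whenever $|\Delta u|\ge L|h|$ we have
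\[
\re\big[\overline{\Delta u}\;a\,(\Delta u+h)\big]\ge\Big(\re a-\frac{|a|}L\Big)|\Delta u|^2\ge-L|\Delta u|^2.
\]
Let $\mu(t)$ be the largest of $L\|h\|$ and the maxima of $|\Delta x|$ and $|\Delta u|$ on $[t_i,t]$, and put $c_1=2L+2\|\Gamma\|_1+\gamma$. Then $|\Delta\dot x|\le2\mu\le c_1\mu$ at all times, and $d|\Delta u|/dt\le c_1\mu$ whenever $|\Delta u|>L\|h\|$. If the initial values $x_0,v_0$ agree, then $\Delta x(t_i)=0$ and $|\Delta u(t_i)|\le\|h\|$. It follows that $\mu(t)\le L\|h\|+c_1\int_{t_i}^t\mu$, and Gronwall's lemma gives
\begin{equation}
|\Delta x|,\ |\Delta v|\le C_1\|h\|,\qquad C_1=2Le^{c_1(t_f-t_i)}.\label{lip}
\end{equation}

This estimate has two consequences. First, the complex conjugate of a solution is the solution driven by $\bar z$. Taking $h=z-\bar z$, we get
\begin{equation}
|\im x|,\ |\im v|\le C_1\|\im z\|.\label{imag}
\end{equation}
Second, the pair $(x,u)$ itself satisfies equations of the form (\ref{diff}) with $h=z$, apart from the constant force $-S'(0)-V'(0)/m$. The same argument, with this force and the initial values included, gives
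\begin{equation}
|x|,\ |v|\le C_2\,(1+\|z\|).\label{apriori}
\end{equation}
Let $\delta=\rho/2C_1$. For $z$ in the tube of width $\delta$, the bounds (\ref{imag}) and (\ref{apriori}) confine the solution to a compact subset of the strip, so it exists on all of $[t_i,t_f]$. It depends holomorphically on $z$ by the implicit function theorem, since the linearized equation is a linear Volterra equation.

Consequently $F(z)=\exp[i\int dt\,(\widetilde Jx+Jv)]$ is holomorphic on the tube, and it satisfies (\ref{growth}) by (\ref{apriori}). Its Taylor terms are the tree diagrams, so that $\langle F_{2n}(y)\rangle=U_n$. The constants $M$ and $b$ are uniform for sources of bounded total variation. A correlation function is a Cauchy integral of $U^J$ over the complex amplitudes of finitely many point sources, and so it obeys the same estimates. Theorem \ref{t1} now gives the following.

\begin{theorem}\label{t2}
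Assume (\ref{hyp}), and let $y$ be any centered Gaussian process with continuous paths on $[t_i,t_f]$. Then $U^J$ and all correlation functions of $x$ and $v$ are Borel summable in every disc $D_R$. Formula (\ref{borel}) holds for all $\re B>0$, and in particular for every physical noise strength.
\end{theorem}

\subsection{Averages over long time intervals}

The width $\delta$ found above shrinks with $t_f-t_i$. Even for a fixed width, the probability in (\ref{remainder}) generally tends to zero on long intervals. To reach the stationary state we therefore split the functional into pieces, each of which involves the noise during a limited amount of time. Weighted sums of this kind are familiar from the cluster expansions of constructive field theory \cite{rivasseau}. The Gaussian measure itself will not have to be expanded.

From now on $y$ is stationary. We divide the time axis into \emph{blocks} $[j,j+1]$. For a finite set $X$ of blocks, $|X|$ is their number and $\|\cdot\|_X$ is the maximum norm over their union. We write $\|\cdot\|_0$ for the norm over one block. Given $\delta>0$ and $\lambda>1$, we call $F$ \emph{quasi-local} if it is a countable sum
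\begin{equation}
F=\sum_\alpha F^\alpha,\qquad|F^\alpha(z)|\le M_\alpha e^{b\|\re z\|_{X_\alpha}},\qquad[F]=\sum_\alpha\lambda^{|X_\alpha|}M_\alpha<\infty,\label{ql}
\end{equation}
where $F^\alpha$ depends only on $z$ in a finite nonempty set $X_\alpha$ of blocks and is holomorphic on the tube of width $\delta$ over those blocks. A product of quasi-local functionals is quasi-local with the same $\delta$ and $\lambda$. The exponents $b$ add, and $[FF']\le[F][F']$.

For any increasing $\phi\ge0$ we have $\langle\phi(\|y\|_X)\rangle\le|X|\,\langle\phi(\|y\|_0)\rangle$. This justifies averaging (\ref{ql}) term by term for $B>0$, and it shows that the coefficients $Z_n=\sum_\alpha\langle F^\alpha_{2n}(y)\rangle$ converge absolutely. We also need Royen's Gaussian correlation inequality \cite{royen,latala}. It states that $\Prob(K_1\cap K_2)\ge\Prob(K_1)\Prob(K_2)$ for closed symmetric convex sets $K_1,K_2$ and any centered Gaussian measure on a separable Banach space. Hence
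\begin{equation}
\Prob(\|y\|_X\le a)\ge\Prob(\|y\|_0\le a)^{|X|},\label{gci}
\end{equation}
however the blocks are placed and however strongly they are correlated.

Now choose $R$ so small that
\begin{equation}
q_0=\Prob\big(8R\|y\|_0^2\le\delta^2\big)>1/\lambda.\label{R}
\end{equation}
Applying (\ref{remainder}) to each $F^\alpha$ and summing, we find in $D_R$
\[
\Big|Z(B)-\sum_{n<N}Z_nB^n\Big|\le4e^{b\delta+b^2\sigma^2R/2}\Big(\frac{8|B|}{\delta^2}\Big)^N\langle\|y\|_0^{2N}\rangle\sum_\alpha|X_\alpha|\,q_0^{-|X_\alpha|}M_\alpha .
\]
The last sum is at most a constant times $[F]$. The case $N=0$ shows that the sum of the averages converges uniformly in $D_R$, so $Z$ is holomorphic there.

Larger values of $B$ can be reached with (\ref{bound}). Given $B_0>0$, choose $r$ so large that $\Prob(2B_0\|y\|_0^2\le r^2)>1/\lambda$. By (\ref{bound}) and (\ref{gci}), the sum of the averages converges uniformly in the part of $D_{B_0}$ where $r|\sin(\theta/2)|<\delta$. This is a neighborhood of $(0,B_0)$. We have thus shown the following.

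\begin{lemma}\label{l1}
The average of a quasi-local functional is Borel summable in $D_R$ for any $R$ satisfying (\ref{R}). The constants in (\ref{gevrey}) depend on $F$ only through $\delta$, $\lambda$, $b$ and an upper bound on $[F]$. The average is also holomorphic in a neighborhood of the whole positive axis.
\end{lemma}

In the applications below, the $Z_n$ are again the diagrammatic coefficients. Indeed, for bounded $z$ the sum $\sum_\alpha F^\alpha_{2n}(z)$ is the Taylor term of $F$, which is a finite sum of tree integrals with integrable kernels. This identity extends to $z=y$ by truncation and dominated convergence.

\subsection{Correlations for a contracting system without memory}

Let $\Gamma=0$. We consider two cases, in which $\gamma_1$ and $\omega_1$ are positive constants.

(a) \emph{The first order equation.} Here $V=0$ and $\widetilde J=0$, so that only $v$ is involved. We assume that $\re S''\ge\gamma_1$ and $|S''|\le L\re S''$ in the strip. Every polynomial with $S''>0$ on the real line satisfies this in a narrow enough strip, because all the ratios $S^{(n)}/S''$ with $n\ge2$ are bounded on the real line. With $v$ read as a position, this is also the overdamped equation in the potential $S$.

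(b) \emph{The nonlinear oscillator.} Here $S''$ and $V''$ are bounded in the strip, and on the real axis
\begin{equation}
\gamma_1\le S''\le\gamma_2,\qquad\omega_1^2\le\frac{V''}m\le\omega_2^2,\qquad\text{with}\quad\omega_2-\omega_1<\gamma_1,\quad\gamma_2-\gamma_1<4\omega_1.\label{osc}
\end{equation}

Let $Y$ denote $\Delta u$ in case (a) and $(\Delta x,\Delta u)$ in case (b). We first show that, in a suitable norm and possibly a narrower strip, there are constants $\kappa,\Lambda>0$ such that
\begin{equation}
\frac{d|Y|}{dt}\le-\kappa|Y|\qquad\text{whenever }|Y|>\Lambda|h|.\label{contract}
\end{equation}
In case (a), equation (\ref{diff}) gives
\[
\frac{d|Y|}{dt}\le-(\re a)\big[\,|Y|-(L+\gamma/\gamma_1)|h|\,\big],
\]
so we may take $\kappa=\gamma_1/2$ and $\Lambda=2(L+\gamma/\gamma_1)$.

In case (b) we use a quadratic norm of the kind that is standard for the underdamped equation (see, for example, \cite{monmarche}),
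\[
|Y|^2=\Big|\Delta u+\frac{\gamma_1}2\Delta x\Big|^2+\nu^2|\Delta x|^2 .
\]
For $h=0$ and real $a,k$, and with $\chi^2=\frac{\gamma_1}2(a-\frac{\gamma_1}2)$, we find
\[
\frac12\frac{d|Y|^2}{dt}=-\Big(a-\frac{\gamma_1}2\Big)|\Delta u|^2-\frac{\gamma_1k}2|\Delta x|^2+(\nu^2-\chi^2-k)\re(\overline{\Delta x}\,\Delta u).
\]
This form is negative definite when $(\nu^2-\chi^2-k)^2<4\chi^2k$, that is, when $|\chi-\sqrt k|<\nu<\chi+\sqrt k$. Since $\gamma_1/2\le\chi\le\gamma_2/2$, it suffices to choose $\nu>0$ with
\[
\max\Big(\omega_2-\frac{\gamma_1}2,\ \frac{\gamma_2}2-\omega_1\Big)<\nu<\frac{\gamma_1}2+\omega_1,
\]
which is possible by (\ref{osc}). By compactness, $d|Y|/dt\le-2\kappa|Y|$ then holds with some $\kappa>0$ for all $(a,k)$ in a convex complex neighborhood of the rectangle in (\ref{osc}). By Cauchy's estimate for $S'''$ and $V'''$, this neighborhood contains all the values taken in a narrower strip. The terms with $h$ add at most a constant times $|h|$ to $d|Y|/dt$, and (\ref{contract}) follows.

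Integrating (\ref{contract}) from any time $t_0$, we obtain
\begin{equation}
|Y(t)|\le\max\Big(\Lambda\max_{[t_0,t]}|h|,\ e^{-\kappa(t-t_0)}|Y(t_0)|\Big).\label{forget}
\end{equation}
Therefore (\ref{lip}) and (\ref{imag}) hold with a constant $C_1$ independent of the length of the interval and of the initial values. A constant force only adds a constant to the right side of (\ref{contract}), so $C_2$ in (\ref{apriori}) is also independent of the length. As in section III A, the solution is holomorphic on a tube, but now its width $\delta$ is the same for all intervals.

We may take $t_i$ to be an integer or $-\infty$, and the sources to lie after $t_i$. Suppose first that they lie in one block $[j,j+1]$. Let $\Phi_n(z)$ be the exponential in (\ref{U}) evaluated on the solution that starts from $x_0,v_0$ at time $\max(t_i,j-n)$. It depends on at most $n+1$ blocks. The solutions defining $\Phi_n$ and $\Phi_{n-1}$ are driven by the same noise from the later starting time onward. At that time they differ by at most a constant times $1+\|z\|$, where the norm is taken over $[j-n,j+1]$. Hence (\ref{forget}) with $h=0$, together with (\ref{apriori}), gives
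\begin{equation}
|\Phi_n-\Phi_{n-1}|\le Me^{-\kappa n}e^{b\|\re z\|},\label{telescope}
\end{equation}
with $M$ and $b$ independent of $n$, $j$ and $t_i$.

For $t_i=-\infty$ the same comparison shows that the solutions converge almost surely as $n\to\infty$, since $\sum_ne^{-\kappa n}\max_{[j-n,j+1]}|y|$ has finite mean. The limit does not depend on $x_0,v_0$ and is the stationary solution. For any $t_i$, the exponential in (\ref{U}) equals $\Phi_0+\sum_{n\ge1}(\Phi_n-\Phi_{n-1})$. By (\ref{telescope}) it is quasi-local for every $\lambda\in(1,e^\kappa)$. General sources are sums of sources in single blocks, and they give a finite product of such functionals. Lemma \ref{l1} then yields the following.

\begin{theorem}\label{t3}
In cases (a) and (b), let $y$ be any stationary centered Gaussian process with continuous paths. There is an $R>0$, independent of the sources and of the initial values, such that $U^J$ and all correlation functions are Borel summable in $D_R$ for every $t_i\ge-\infty$. The constants in (\ref{gevrey}) are uniform in $t_i$ and in the position of the sources, provided that their total variation and the number of blocks they meet stay bounded. For every $B>0$, $U^J(B)$ is the analytic continuation of the Borel sum along the real axis.
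\end{theorem}

In particular, the estimate for a correlation function of given order is uniform in all of its time arguments.

\subsection{Correlations for a contracting system with memory}

Let the friction be linear, with a memory kernel, and write $V'(x)/m=\omega^2x+g(x)$. If $G$ is the retarded Green's function of the linear part, the stationary equation is
\begin{equation}
x(t)=z(t)-\int_{-\infty}^tds\,G(t-s)\,g(x(s)).\label{volterra}
\end{equation}
In this subsection $z=G*\eta/m=\sqrt B\,y$ is the stationary solution of the linear equation, and $y$ is assumed to have continuous paths. Overdamped equations take the same form. We take $J=0$ and assume that $g$ is real on the real axis, bounded and holomorphic in a strip, and that
\begin{equation}
\|G\|_1\,\sup_{w\in\mathbb R}|g'(w)|<1.\label{gain}
\end{equation}
No rate of decay is required of $G$. The system may therefore forget its past only as a power of time, and (\ref{telescope}) is not available. We shall instead construct the expansion (\ref{ql}) by a fixed point argument.

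After narrowing the strip, we have $|g|\le g_0$ and $|g'|\le g_1$ in $|\im w|<\rho$, with $\vartheta=g_1\|G\|_1<1$. Let $\delta=(1-\vartheta)\rho/2$ and write $x=z+\psi$. For $|\im z|<\delta$, the map $\psi\mapsto-G*g(z+\psi)$ preserves the set of bounded continuous functions with $|\im\psi|\le\vartheta\rho/2$, because $|\im g(w)|\le g_1|\im w|$. It is a contraction on this set with constant $\vartheta$, and its fixed point defines the solution.

The same holds if $G$ is replaced by its restriction $G_\ell$ to $[0,\ell]$, where $\ell$ is a positive integer. Let $\psi_\ell$ be the $\ell$-th iterate of this truncated map, starting from zero, and put $w=z+\psi_\ell$. Then $|\im w|<\rho/2$. The error made by this approximation is
\begin{equation}
\mathcal E=-G*g(w)-\psi_\ell=-(G-G_\ell)*g(w)+\big[-G_\ell*g(w)-\psi_\ell\big].\label{error}
\end{equation}
The bracket is the difference of two successive iterates, so it is bounded by $\vartheta^\ell\|G\|_1g_0$. At any given time, both the bracket and $w$ depend holomorphically on $z$ in at most $n_\ell=\ell^2+\ell+2$ blocks.

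Let $\mathcal A$ be the space of sums $F=\sum_XF^X$ over finite sets of blocks, where $F^X$ is a bounded holomorphic functional on the tube over $X$, with the norm
\[
\|F\|_\lambda=\sum_X\lambda^{|X|}\sup|F^X|.
\]
We regard the decomposition as part of $F$, and assign a product of terms belonging to $X$ and $X'$ to the set $X\cup X'$. Then $\mathcal A$ is a commutative Banach algebra with unit. For elements that depend measurably on time, we also take the supremum of the norm over time, and we perform time integrals term by term at fixed $z$. Convolution with $G$ then has norm at most $\|G\|_1$. From (\ref{error}), and from Cauchy's estimate for $g'$ on discs of radius $\rho/2$, we have
\[
\|\mathcal E\|_\lambda\le\lambda^{n_\ell}\epsilon_\ell,\qquad\epsilon_\ell=g_0\Big(\int_\ell^\infty|G|+\vartheta^\ell\|G\|_1\Big),\qquad\Big\|\frac{g^{(j)}(w)}{j!}\Big\|_\lambda\le\lambda^{n_\ell}\frac{g_1}j\Big(\frac2\rho\Big)^{j-1}\quad(j\ge1).
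\]

The correction $\varphi=\psi-\psi_\ell$ has to satisfy
\begin{equation}
\varphi=\mathcal E-G*\sum_{j\ge1}\frac{g^{(j)}(w)}{j!}\,\varphi^j.\label{correction}
\end{equation}
On the ball $\|\varphi\|_\lambda\le\epsilon<\rho/2$, the right side has Lipschitz constant at most $\lambda^{n_\ell}\vartheta'$, where $\vartheta'=\vartheta/(1-2\epsilon/\rho)$. We now make three choices in turn. We choose $\epsilon$ so that $\vartheta'<1$. Since $\epsilon_\ell\to0$, we can choose $\ell$ so that $\epsilon_\ell<(1-\vartheta')\epsilon$. Finally we choose $\lambda>1$ so close to one that $\lambda^{n_\ell}(\epsilon_\ell+\vartheta'\epsilon)<\epsilon$. The right side of (\ref{correction}) is then a contraction of the ball into itself, and it has a fixed point $\varphi$.

For a real path $z$, the value of $\varphi$ is real and bounded by $\epsilon$, so the Taylor series in (\ref{correction}) sums to $g(w+\varphi)-g(w)$. Thus $\psi_\ell+\varphi$ is the solution $\psi$ found above, and $\|\psi\|_\lambda<\infty$. It follows that $\exp(i\int dt\,\widetilde J\psi)$ belongs to $\mathcal A$, with a norm controlled by the total variation of $\widetilde J$. The remaining factor $\exp(i\int dt\,\widetilde Jz)$ depends only on the blocks that meet the source, and it satisfies (\ref{growth}). The product is quasi-local, with $\delta$ and $\lambda$ independent of the source. Lemma \ref{l1} gives our last result.

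\begin{theorem}\label{t4}
Assume (\ref{gain}), with $g$ real on the real axis and bounded and holomorphic in a strip. For any stationary centered Gaussian $y$ with continuous paths, there is an $R>0$ such that the stationary generating functional of (\ref{volterra}) and all its correlation functions are Borel summable in $D_R$. The uniformity in the sources and the continuation to every $B>0$ hold as in Theorem \ref{t3}.
\end{theorem}

\section{The probability distribution and some examples}

For point sources $\widetilde J=k_x\delta(\cdot-t)$ and $J=k_v\delta(\cdot-t)$, the functional $U^J$ is the Fourier transform of the probability distribution $P(x,v;t)$. For a white noise and $\Gamma=0$, this distribution obeys the Fokker-Planck equation obtained from the path integral in \cite{dps}. Theorem \ref{t2} determines it for any Gaussian noise and any memory kernel: at each $(k_x,k_v)$, its Fourier transform is given by (\ref{borel}). This covers, for instance, the pendulum and the tilted periodic potential. The two linear systems solved in \cite{dps} are special cases in which (\ref{series}) converges.

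The basic nonlinear example of case (a) is $S=\frac12\gamma v^2+\frac14\epsilon v^4$ with $\epsilon>0$. Rescaling $v$ by $\sqrt\epsilon$ shows that a stationary correlation of $2l$ velocities equals $\epsilon^{-l}$ times its value at unit coupling and noise strength $\epsilon B$. The series for the latter starts at order $l$, and dividing by $\epsilon^l$ preserves an estimate of the form (\ref{gevrey}). Theorem \ref{t3} therefore also gives Borel summability of the usual expansion in the coupling, for every stationary colored noise.

The same example shows that the factorial in (\ref{gevrey}) is needed. Take a white noise, $\gamma=\epsilon=1$ and $T=B/m^2$, so that the stationary density is proportional to $e^{-S/T}$. For $f(T)=\langle v^2\rangle$, integration by parts gives $\langle vS'\rangle=T$ and $\langle v^3S'\rangle=3Tf$. Since $S=(v^2+vS')/4$ and $T^2f'=\langle v^2S\rangle-f\langle S\rangle$, we obtain
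\[
4T^2f'=T-f-f^2+2Tf.
\]
Writing $f\sim\sum_{n\ge1}(-1)^{n-1}d_nT^n$, we find $d_1=1$ and
\[
d_{n+1}=(4n-2)d_n+\sum_{j=1}^nd_jd_{n+1-j}\ge2n\,d_n .
\]
Thus $d_{n+1}\ge2^nn!$, and the series diverges for every $T\ne0$.

Some stability condition is also needed in Theorem \ref{t3}. Let $S=(v^2-1)^2/4$, with a white noise and $v_0=1$. Theorem \ref{t2} applies at each finite time, and the leading coefficient of $\langle v(t)\rangle$ is always $1$. However, for each $B>0$ the process is ergodic with an even stationary density, so $\langle v(t)\rangle\to0$ as $t\to\infty$. Hence (\ref{gevrey}) with $N=1$ cannot hold uniformly in time.

As an example of Theorem \ref{t4}, consider the overdamped fractional Langevin equation
\[
D_t^\alpha x+kx+g(x)=\eta/m,\qquad0<\alpha<1,\quad k>0,
\]
whose friction kernel is proportional to $t^{-\alpha}$. In terms of Mittag-Leffler functions, $G(t)=t^{\alpha-1}E_{\alpha,\alpha}(-kt^\alpha)$. This function is positive, has integral $1/k$ and decays as $t^{-1-\alpha}$. For thermal noise, $B$ is proportional to the temperature and the covariance of $y$ is proportional to $E_\alpha(-k|t|^\alpha)$ \cite{kou}. This covariance is H\"older continuous, so $y$ has continuous paths, but it is not integrable. Condition (\ref{gain}) reads $\sup|g'|<k$. For $g=g_*\sin x$ it becomes $|g_*|<k$, which is the entire range in which the potential is uniformly convex.

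\section{Conclusion}

We have shown that the diagrams generated by the path integral of the Langevin equation determine its exact generating functional, for a class of analytic nonlinear forces and an arbitrary Gaussian noise. At finite times the Borel integral converges for every noise strength. For contracting systems it converges for weak noise, uniformly in time and in the stationary state, and analytic continuation gives all other noise strengths. The noise enters the estimates only through the distribution of its maximum over an interval. This is why long range correlations cause no additional difficulty.

Two cases are not covered. The first is an inertial particle in a potential of unbounded curvature, such as the Duffing oscillator, for which our estimates do not provide a tube of fixed width. The second is the stationary state of a system that has a single attracting equilibrium but is not contracting. In both cases it seems necessary to let the convex body $K$ depend on the trajectory. Theorem \ref{t1} makes no reference to the equation of motion, so it applies to any other Gaussian driven system whose solution can be continued to a tube with the growth (\ref{growth}).

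\end{document}
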